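\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Sper}{\mathrm{Sper}\,}
\newcommand{\cd}{\mathrm{cd}_2\,}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Finite generation of Witt groups]{Finite generation of Witt groups in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated commutative ring of Krull dimension $\leqslant 2$. We prove that the Witt group $W(R)$ is finitely generated if $2$ is invertible in $R$, or if $R$ is regular. The first case allows arbitrary singularities, although $K_0(R)$ need not then be finitely generated. The second includes arithmetic surfaces over $\Z$ and surfaces in characteristic $2$. The conclusion can fail when neither hypothesis holds. As an application, we obtain a stable form of Hermite's finiteness theorem over regular rings of dimension two.
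\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $R$, let $W(R)$ be the Witt group of nondegenerate symmetric bilinear forms on finitely generated projective $R$-modules. We study the following question:

\vskip2mm

\noindent $(*)$ {\it For which finitely generated rings $R$ is the group $W(R)$ finitely generated?}

\vskip2mm

For rings of $S$-integers in global fields, finite generation is classical \cite[Ch.~IV]{MH}. The symmetric $L$-groups of number rings were determined in \cite{CDH}, without inverting $2$. In dimension two, Jacobson \cite{Ja1} proved that the shifted Witt groups of a smooth surface over a finite field of odd characteristic are finite, and he obtained conditional results for more general arithmetic schemes. Chernousov, A.~Rapinchuk and I.~Rapinchuk \cite{CRR} proved that the unramified mod $2$ cohomology groups of a two-dimensional global field are finite. Filtering the Witt ring by the powers of the fundamental ideal, they deduced that there are only finitely many spinor groups of a given dimension with good reduction over such a field. Witt groups of singular varieties over $\R$ were studied by Karoubi, Schlichting and Weibel \cite{KSW}. We know of no general answer to $(*)$ in dimension two for singular rings, or for rings in which $2$ is not invertible.

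The question is related to three other topics.

\vskip2mm

\noindent $\bullet$ {\it Bass's conjecture.} Bass \cite{Bass} asked whether the $K$-groups of a regular finitely generated ring are finitely generated. For $K_0$ in dimension two, this follows from the work of Bloch \cite{Bl} and Kato--Saito \cite{KS}. Regularity is essential: the Picard group of $\F_3[t,x^2,x^3]$ is the additive group of $\F_3[t]$.

\vskip2mm

\noindent $\bullet$ {\it Hermite's theorem.} There are only finitely many unimodular $\Z$-lattices of a given rank. For an analogue over another ring, one must first bound the number of Witt classes in a given rank.

\vskip2mm

\noindent $\bullet$ {\it Algebraic cycles.} For a smooth projective threefold $X$ over a finite field of odd characteristic, $W(X)$ is finitely generated if and only if $\CH^2(X)/2$ is finite (see \S\ref{S:Appl}.3). The latter is not known in general.

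\vskip2mm

The analogue of Bass's conjecture for Witt groups reads as follows (cf.\ \cite{Ja1}, where $2$ is invertible).

\vskip2mm

\noindent {\bf Conjecture.} {\it If $R$ is a regular finitely generated ring, then $W(R)$ is finitely generated.}

\vskip2mm

We prove it in dimension $\leqslant 2$, and we show that regularity is not needed there when $2$ is invertible. The conjecture remains open in higher dimensions.

\begin{thm}\label{T:main}
Let $R$ be a finitely generated commutative ring of Krull dimension $\leqslant 2$. If $2 \in R^{\times}$, or if $R$ is regular, then $W(R)$ is finitely generated.
\end{thm}

Some hypothesis at the prime $2$ is necessary, since $W(\Z[2\sqrt{-1}][t])$ is not finitely generated (Proposition \ref{P:example}). Each case of Theorem \ref{T:main} follows from a statement about Witt groups in all degrees.

\begin{thm}\label{T:sing}
Let $R$ be any finitely generated commutative $\Z[1/2]$-algebra of dimension $\leqslant 2$. Then all shifted Witt groups $W^n(R)$ are finitely generated.
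\end{thm}

\begin{thm}\label{T:reg}
Let $X$ be a regular separated scheme of finite type over $\Z$, of dimension $\leqslant 2$. Then all symmetric $L$-groups $L_n(X)$ are finitely generated.
\end{thm}

Our application is a stable version of Hermite's theorem.

\begin{thm}\label{T:Hermite}
Let $R$ be a regular finitely generated domain of dimension $\leqslant 2$, and let $r \geqslant 1$.

\smallskip

{\rm (i)} The symmetric spaces of rank $r$ over $R$ represent only finitely many elements of the Grothendieck--Witt group $GW(R)$.

\smallskip

{\rm (ii)} If $2 \in R^{\times}$, there are only finitely many isometry classes of symmetric spaces of rank $r$ having the hyperbolic space $H(R^3)$ as an orthogonal summand.
\end{thm}

In \S\ref{S:Reg} we treat regular schemes on which $2$ is invertible. That case is a short deduction from the finiteness theorem of \cite{CRR}, using the filtered Gersten--Witt complex as in \cite{Ja1}. Theorem \ref{T:sing} is proved in \S\ref{S:Sing} by a variant of Wall's arithmetic square \cite{Wall}. We henselize $R$ along a divisor containing the singular locus. The complement of that divisor in the henselization is regular of dimension $\leqslant 1$, and the $K$-groups that intervene matter only through their $2$-torsion and their quotients modulo $2$. Theorem \ref{T:reg} is proved in \S\ref{S:Two}. The last section contains the proof of Theorem \ref{T:Hermite} and describes the limits of the results.

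\vskip3mm

\noindent {\bf Notations and conventions.} All rings are commutative. For a scheme $X$, we write $X^{(p)}$ for the set of points of codimension $p$ and $\kappa(x)$ for the residue field at $x$. Cohomology with coefficients in $\mu_2$ is \'etale cohomology. For a field $F$, we let $I^jF$ be the $j$-th power of the fundamental ideal of $W(F)$, with $I^jF = W(F)$ for $j \leqslant 0$, and we let $\Sper F$ be the space of orderings. When $2$ is invertible, $W^n$ denotes Balmer's $4$-periodic Witt groups of perfect complexes, so that $W^0(R) = W(R)$; see \cite{Bal2}.

We use two general finiteness results.

\smallskip

\noindent $(\mathrm{F}1)$ If $X$ is of finite type over $\Z[1/2]$, then all the groups $H^i(X,\mu_2)$ are finite. This combines Deligne's constructibility theorem \cite{Del} with the finiteness of the cohomology of constructible sheaves on $\Spec \Z[1/2]$ \cite[Ch.~II]{ADT}.

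\smallskip

\noindent $(\mathrm{F}2)$ If $X$ is of finite type over $\Z$, then $\CH_0(X)$ is finitely generated, and it is finite when $X$ is affine and irreducible of positive dimension \cite{Bl}, \cite{KS}. If $X$ is regular, then $\Pic(X)$ is finitely generated \cite{Kahn}. In particular, $K_0(R)$ is finitely generated for every regular finitely generated ring $R$ of dimension $\leqslant 2$.

\section{Regular schemes on which 2 is invertible}\label{S:Reg}

\noindent {\bf 1. The filtered Gersten--Witt complex.} Let $X$ be a regular noetherian separated $\Z[1/2]$-scheme of dimension $\leqslant 3$. Its Gersten--Witt complex $C(X)$ has the term $\bigoplus_{x \in X^{(p)}} W(\kappa(x))$ in degree $p$, and its first differential is given by second residue maps. By \cite[Theorem 10.1]{BW},
$$
W^n(X) \simeq H^n(C(X)) \ \ \text{for} \ \ 0 \leqslant n \leqslant 3.
$$
The groups $I^{j-p}\kappa(x)$, for $x \in X^{(p)}$, form a subcomplex $C^j(X)$, and $C^0(X) = C(X)$; see \cite{Gi}. By the Milnor conjecture \cite{OVV}, \cite{Voe}, the quotient $C^j(X)/C^{j+1}(X)$ is Kato's complex
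$$
\bigoplus_{x \in X^{(0)}} H^j(\kappa(x),\mu_2) \longrightarrow \bigoplus_{x \in X^{(1)}} H^{j-1}(\kappa(x),\mu_2) \longrightarrow \cdots.
$$
Let $E^{p,j}$ denote its cohomology in degree $p$. We will only consider schemes that are of dimension $\leqslant 1$ or of finite type over $\Z[1/2]$. For these, purity \cite{Fuj} gives the coniveau spectral sequence
\begin{equation}\label{E:SS}
E_2^{p,j} = E^{p,j} \ \Rightarrow \ H^{p+j}(X,\mu_2)
\end{equation}
(see \cite{JSS} for the comparison of the differentials).

Thus, to prove that all $W^n(X)$ are finitely generated, it suffices to show that the groups $E^{p,j}$ with $j \leqslant 3$ are finite and that $C^4(X)$ has finitely generated cohomology. The complex $C^4(X)$ is controlled by signatures through the following known fact (cf.\ \cite{Ja2}).

\begin{lemma}\label{L:sign}
Let $F$ be a field of characteristic $\neq 2$ such that $\cd F(\sqrt{-1}) \leqslant m-1$. Then $I^{m+1}F = 2I^mF$, and the total signature is an isomorphism from $I^mF$ onto the group of continuous functions $\Sper F \to 2^m\Z$.
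\end{lemma}
\begin{proof}
If $F$ is nonreal, then $\cd F = \cd F(\sqrt{-1})$ by Serre's theorem, and all the groups in question vanish. Let $F$ be real. Since $I^jF(\sqrt{-1}) = 0$ for $j \geqslant m$, the group $I^jF$ is torsion-free and equal to $2I^{j-1}F$ for these $j$ \cite[\S 35]{EKM}. So the signature is injective on $I^mF$, by Pfister's local-global principle.

The continuous functions $\Sper F \to \Z$ are generated by the indicator functions $\chi$ of the sets $\{a_1 < 0, \ldots, a_s < 0\}$ with $s \geqslant m$. The Pfister form $\langle 1,-a_1\rangle \otimes \cdots \otimes \langle 1,-a_s\rangle$ has signature $2^s\chi$, and it is $2^{s-m}$ times an element of $I^mF$. That element has signature $2^m\chi$.
\end{proof}

\vskip2mm

\noindent {\bf 2. Dimension one.} We will need the next statement for certain schemes that are not of finite type.

\begin{prop}\label{P:dim1}
Let $X$ be a regular noetherian separated $\Z[1/2]$-scheme of dimension $\leqslant 1$. Assume that

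\smallskip

{\rm (a)} all the groups $H^i(X,\mu_2)$ are finite;

{\rm (b)} $\cd \kappa(x)(\sqrt{-1}) \leqslant 3$ for $x \in X^{(0)}$;

{\rm (c)} $\cd \kappa(x) \leqslant 2$ for $x \in X^{(1)}$.

\smallskip

\noindent Then all the groups $W^n(X)$ are finitely generated.
\end{prop}
\begin{proof}
We may assume that $X$ is connected, with function field $K$. The spectral sequence (\ref{E:SS}) has two columns, so it degenerates, and all $E^{p,j}$ are finite by (a). By (c), the complex $C^4(X)$ consists of the single group $I^4K$, and $E^{0,4} = I^4K/I^5K$. By (b) and Lemma \ref{L:sign}, this quotient is the group of continuous functions $\Sper K \to \Z/2$. As it is finite, so is $\Sper K$. Hence $I^4K$ is finitely generated, again by Lemma \ref{L:sign}.
\end{proof}

\vskip2mm

\noindent {\bf 3. Dimension two.} The arithmetic input is the following theorem. In degree three and characteristic zero, it can be deduced from Kato's Hasse principle \cite{Ka86}.

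\begin{thm}\label{T:CRR}
{\rm (\cite[\S 4.1 and Corollary 6.2]{CRR})} Let $X$ be a normal irreducible two-dimensional scheme of finite type over $\Z[1/2]$, with function field $K$. For every $j \geqslant 1$, the subgroup of $H^j(K,\mu_2)$ consisting of the classes unramified at all $x \in X^{(1)}$ is finite.
\end{thm}

\begin{thm}\label{T:half}
Let $X$ be a regular separated scheme of finite type over $\Z[1/2]$, of dimension $\leqslant 2$. Then all the groups $W^n(X)$ are finitely generated.
\end{thm}
\begin{proof}
We may assume that $X$ is connected, with function field $K$. If $\dim X \leqslant 1$, we apply $(\mathrm{F}1)$ and Proposition \ref{P:dim1}. So let $\dim X = 2$.

The only possibly nonzero differentials in (\ref{E:SS}) are the maps $E^{0,j} \to E^{2,j-1}$. Their sources are finite by Theorem \ref{T:CRR}, and the abutment is finite by $(\mathrm{F}1)$. Hence all $E^{p,j}$ are finite.

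The residue fields at the points of codimension two are finite, so $C^4(X)$ is the complex
$$
I^4K \longrightarrow \bigoplus_{x \in X^{(1)}} I^3\kappa(x).
$$
Here $\cd K(\sqrt{-1}) \leqslant 3$, and each $\kappa(x)$ is a global field, so Lemma \ref{L:sign} applies to all the terms. In positive characteristic the complex is therefore zero.

In characteristic zero, $M = X(\R)$ is a one-dimensional manifold with finitely many connected components. Call a point of $M$ algebraic if it is defined over $\overline{\Q} \cap \R$. The algebraic points correspond to the pairs consisting of a point $x \in X^{(1)}$ and an ordering of $\kappa(x)$. By the Artin--Lang theorem, the continuous integer-valued functions on $\Sper K$ are the step functions on $M$ with finitely many break points, all algebraic, the values at the break points being ignored.

Let $\pi$ be a uniformizer at $x$, and let $q = q_1 \perp \pi q_2$, where the entries of $q_1$ and $q_2$ are units at $x$. On the two sides of a real point above $x$, the signature of $q$ takes the values $s_1 \pm s_2$, where $s_i$ is the signature of $q_i$ at that point. So, after rescaling and up to signs, the differential of $C^4(X)$ sends a step function to the family of its jumps.

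The kernel of this map consists of the locally constant functions on $M$. Any two algebraic points of the same component are joined by an arc, whose indicator function has jumps $\pm 1$ at these two points and no others. Hence the cokernel is generated by one element for each component of $M$. Both groups are finitely generated, as required.
\end{proof}

\section{Proof of Theorem \ref{T:sing}}\label{S:Sing}

\noindent {\bf 1. Localization.} Call an abelian group $N$ {\it $2$-finite} if both ${}_2N$ and $N/2N$ are finite.

\begin{lemma}\label{L:Tate}
Let $N$ be $2$-finite.

\smallskip

{\rm (1)} The quotient of $N$ by a finitely generated subgroup is $2$-finite.

{\rm (2)} For any action of $\Z/2$ on $N$, the Tate groups $\hat H^n(\Z/2,N)$ are finite.
\end{lemma}
\begin{proof}
Part (1) follows from the snake lemma. For (2), factor multiplication by $2$ as $N \to 2N \to N$. The first map is surjective with finite kernel, and the second is injective with finite cokernel. So each induces a map with finite kernel on Tate cohomology. Their composite induces the zero map.
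\end{proof}

Let $A$ be a noetherian $\Z[1/2]$-algebra, and let $f \in A$. We write $D(A)$ for the triangulated category of perfect complexes over $A$, and $D(A,f)$ for the subcategory of those that become acyclic over $A_f = A[1/f]$. The Witt groups of $D(A,f)$ are denoted by $W^n(A,f)$.

\begin{lemma}\label{L:loc}
Assume that all $W^n(A_f)$ are finitely generated, and that the cokernel $N$ of $K_0(A) \to K_0(A_f)$ is $2$-finite. Then all $W^n(A)$ are finitely generated if and only if all $W^n(A,f)$ are.
\end{lemma}
\begin{proof}
By \cite[5.2.2--5.2.4]{TT}, the quotient $Q = D(A)/D(A,f)$ is the dense subcategory of $D(A_f)$ formed by the objects whose class comes from $K_0(A)$. The cofinality theorem \cite[Appendix]{HS} gives a long exact sequence whose terms are the groups $W^n(Q)$, the groups $W^n(A_f)$, and the Tate groups of $\Z/2$ with coefficients in $N$. By Lemma \ref{L:Tate}, all $W^n(Q)$ are finitely generated. The claim now follows from the localization sequence \cite{Bal1}, \cite[Theorem 2.1]{BW}
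$$
\cdots \to W^{n-1}(Q) \to W^n(A,f) \to W^n(A) \to W^n(Q) \to \cdots. \qedhere
$$
\end{proof}

\vskip2mm

\noindent {\bf 2. Henselian pairs.} For rings containing $1/2$, the groups $W^n$ agree with Ranicki's projective $L$-groups and have the following description \cite{Bal2}, \cite{Ra1}, \cite{Ra2}. Depending on $n$ modulo $4$, there is a sign $\varepsilon = \pm 1$.

For $n$ even, $W^n$ is the Witt group of $\varepsilon$-symmetric spaces. For $n$ odd, it is the Witt group of {\it formations} $(E;F,G)$, where $E$ is an $\varepsilon$-symmetric space and $F$, $G$ are Lagrangians. A formation is {\it trivial} if $E = F \oplus G$, and {\it elementary} if $F$ and $G$ have a common Lagrangian complement. The class of a formation $z$ vanishes if and only if $z \perp z_1 \simeq z_2$, where each $z_i$ is the sum of a trivial formation and an elementary one.

The following rigidity statement is well known for complete rings. We give the proof in the henselian case.

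\begin{lemma}\label{L:rigid}
Let $(A,J)$ be a henselian pair with $2 \in A^{\times}$. Then the maps $W^n(A) \to W^n(A/J)$ are injective.
\end{lemma}
\begin{proof}
A bar will denote reduction modulo $J$. Recall that finitely generated projective $A/J$-modules lift to $A$, uniquely up to isomorphism, and that $A/J$-points of smooth affine $A$-schemes lift to $A$-points \cite{Elk}.

Let $n$ be even, and let $E$ be a space over $A$ whose reduction is Witt trivial. Then $\bar E \perp H(\bar P) \simeq H(\bar P')$ for some projective $A$-modules $P$ and $P'$. The scheme of isometries from $E \perp H(P)$ to $H(P')$ is smooth and affine, because $2$ is invertible. So the isometry lifts, and $E$ is Witt trivial.

Let $n$ be odd. A trivial formation has the form $(H(P);P,P^*)$. An elementary one has the form $(H(P);P,\Gamma_{\theta})$, where $\Gamma_{\theta}$ is the graph of a $(-\varepsilon)$-symmetric form $\theta$ on $P$, possibly degenerate. Such forms lift from $A/J$ to $A$: lift the bilinear form arbitrarily and then symmetrize. Hence trivial and elementary formations lift to formations of the same kind.

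Moreover, a trivial formation becomes elementary after adding a suitable trivial formation. Indeed, $P \oplus P^*$ carries a nondegenerate $(-\varepsilon)$-symmetric form, whose graph is a complement to both standard Lagrangians of $H(P \oplus P^*)$.

Now suppose that $z = (E;F,G)$ is a formation over $A$ whose reduction has class zero. By the preceding remarks, we may add trivial and elementary formations to $z$ and assume that $\bar z$ is elementary. Identify $E$ with $H(F)$. The Lagrangian complements to $F$ are the graphs of the $(-\varepsilon)$-symmetric forms on $F^*$. So a common Lagrangian complement to $\bar F$ and $\bar G$ lifts to a Lagrangian complement $F'$ to $F$. As $J$ lies in the Jacobson radical, $F'$ is also a complement to $G$. Thus $z$ is elementary.
\end{proof}

\vskip2mm

\noindent {\bf 3. The punctured henselization.} Let $R$ be a finitely generated $\Z[1/2]$-algebra of dimension $\leqslant 2$, and let $f \in R$ be a nonzero divisor such that $R_f$ is regular. Let $A$ be the henselization of $R$ along $fR$. It is noetherian and ind-\'etale over $R$, we have $A/fA = R/fR$, and $f$ lies in the Jacobson radical of $A$.

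\begin{prop}\label{P:punct}
The groups $W^n(A_f)$ are finitely generated, and the cokernel of $K_0(A) \to K_0(A_f)$ is $2$-finite.
\end{prop}
\begin{proof}
The ring $A_f$ is noetherian and ind-\'etale over $R_f$, hence regular. Since $\dim A \leqslant 2$ and every maximal ideal of $A$ contains $f$, we have $\dim A_f \leqslant 1$. We check the conditions of Proposition \ref{P:dim1}.

(a) Let $Z = \Spec R/fR$. By \'etale excision and passage to the limit,
$$
H^i_Z(\Spec A,\mu_2) \simeq H^i_Z(\Spec R,\mu_2).
$$
The right-hand side is finite, by $(\mathrm{F}1)$ for $R$ and $R_f$. By Gabber's theorem \cite{Gab}, we have $H^i(\Spec A,\mu_2) \simeq H^i(Z,\mu_2)$, which is finite as well. Hence the groups $H^i(\Spec A_f,\mu_2)$ are finite.

(b) Every residue field of $A$ is algebraic over a residue field $\kappa$ of $R$, and $\cd \kappa(\sqrt{-1}) \leqslant 3$.

(c) Let $\mathfrak p$ be a prime of $A$ of height one that does not contain $f$. The prime $\mathfrak p \cap R$ has height one, so $\kappa(\mathfrak p)$ is algebraic over a finite or global field. Thus $\cd \kappa(\mathfrak p)(\sqrt{-1}) \leqslant 2$, and it remains to see that $\kappa(\mathfrak p)$ is nonreal. The domain $B = A/\mathfrak p$ has dimension one and is henselian along $fB \neq 0$. The ring $B/fB$ is artinian and finitely generated, hence finite. It follows that $B$ is a henselian local ring with finite residue field of odd characteristic. By Hensel's lemma, $-1$ is a sum of two squares in $B$.

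This proves the first assertion. For the second, note that $K_0(A_f) \simeq \Z^c \oplus \Pic(A_f)$ for some $c$. This group is $2$-finite, by (a) and the Kummer sequence. By Lemma \ref{L:Tate}, it now suffices to show that $K_0(A)$ is finitely generated.

We have $K_0(A) = K_0(R')$, where $R' = (R/fR)_{\mathrm{red}}$. Since $\dim R' \leqslant 1$, we only need to consider $\Pic(R')$. The normalization of $R'$ has finitely generated Picard group, and its quotient by the conductor is a finite ring. The conductor exact sequence then shows that $\Pic(R')$ is finitely generated.
\end{proof}

\vskip2mm

\noindent {\bf 4. Proof of Theorem \ref{T:sing}.} We use induction on $\dim R$. A nilpotent ideal defines a henselian pair, so by Lemma \ref{L:rigid} we may assume that $R$ is reduced. If $\dim R = 0$, then $R$ is regular and Theorem \ref{T:half} applies.

In general, the regular locus of $R$ is open and dense. So there is a nonzero divisor $f$ such that $R_f$ is regular. Let $A$ be the henselization of $R$ along $fR$. By Lemma \ref{L:rigid}, the group $W^n(A)$ embeds into $W^n(R/fR)$, which is finitely generated by induction. Proposition \ref{P:punct} and Lemma \ref{L:loc} then show that all $W^n(A,f)$ are finitely generated.

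The map $R \to A$ is flat and induces an isomorphism modulo $f$. Hence base change is an equivalence $D(R,f) \to D(A,f)$ \cite[2.6.3]{TT}, and it preserves the duality. So all $W^n(R,f)$ are finitely generated.

Finally, the groups $W^n(R_f)$ are finitely generated by Theorem \ref{T:half}, and $K_0(R_f)$ is finitely generated by $(\mathrm{F}2)$. Applying Lemma \ref{L:loc} to $R$ completes the proof. \hfill $\Box$

\section{Proofs of Theorems \ref{T:reg} and \ref{T:main}}\label{S:Two}

\noindent {\bf 1. Symmetric $L$-groups.} Let $X$ be a regular noetherian separated scheme of finite dimension, and let $Z \subset X$ be closed. We write $L_n(X,Z)$ for the $4$-periodic symmetric $L$-groups of perfect complexes supported on $Z$, and we set $L_n(X) = L_n(X,X)$. We use the following facts from \cite{CDH} and \cite{CHN}.

\smallskip

\noindent $(\mathrm{L}1)$ If $2$ is invertible on $X$, then $L_n(X) = W^{-n}(X)$.

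\smallskip

\noindent $(\mathrm{L}2)$ For closed subsets $Z \subset Z'$, there is a long exact sequence
$$
\cdots \to L_n(X,Z) \to L_n(X,Z') \to L_n(X \setminus Z, Z' \setminus Z) \stackrel{\partial}{\longrightarrow} L_{n-1}(X,Z) \to \cdots.
$$
The map $\partial$ is Ranicki's boundary construction: one extends a form to $X$, allowing it to degenerate along $Z$, and takes the cone of its adjoint map, up to a shift.

\smallskip

\noindent $(\mathrm{L}3)$ (D\'evissage.) If $X$ is local of dimension $p$, with closed point $x$, then push-forward gives an isomorphism $L_{n+p}(\kappa(x)) \simeq L_n(X,\{x\})$.

\smallskip

\noindent $(\mathrm{L}4)$ For a field $F$, we have $L_0(F) = W(F)$ and $L_n(F) = 0$ for odd $n$. The group $L_2(F)$ is $W(F)$ in characteristic $2$, and is zero otherwise.

\smallskip

\noindent $(\mathrm{L}5)$ For a noetherian ring $R$ of finite global dimension $d$, the map from the genuine symmetric $L$-group in degree $n$ to $L_n(R)$ is injective for $n \geqslant d-2$ \cite[\S 1.3]{CDH}. The genuine group in degree $0$ is $W(R)$. In particular, $W(R) \to L_0(R)$ is injective if $R$ is regular of dimension $\leqslant 2$.

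\smallskip

Filtering by the codimension of the support and using $(\mathrm{L}2)$ and $(\mathrm{L}3)$, one obtains complexes $C_m(X,Z)$ having the term
$$
\bigoplus_{x \in X^{(p)} \cap Z} L_m(\kappa(x))
$$
in degree $p$. The group $L_n(X,Z)$ has a finite filtration whose $p$-th quotient is a subquotient of $H^p(C_{n+p}(X,Z))$.

\vskip2mm

\noindent {\bf 2. The complex at the prime 2.} From now on, $X$ is connected, of finite type over $\Z$, and of dimension $\leqslant 2$. Let $Z$ be its fiber over the prime $2$. By $(\mathrm{L}4)$, the complex $C_m(X,Z)$ vanishes for odd $m$. For even $m$, its terms are sums of groups $W(\kappa(x))$, which are generated by forms of rank one.

Write $d(x)$ for the dimension of the closure of $x$. If $d(y) = 0$, then $\kappa(y)$ is a finite field of characteristic $2$, and $W(\kappa(y)) = \Z/2$.

\begin{lemma}\label{L:bound}
Let $m$ be even. Let $x \in Z$, and let $y$ be a point of the closure of $x$ with $d(y) = d(x)-1$. Denote by $\partial_y \colon W(\kappa(x)) \to W(\kappa(y))$ the corresponding component of the differential of $C_m(X,Z)$.

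\smallskip

{\rm (1)} If $x$ is the generic point of $X$, then $\partial_y$ is a second residue map.

{\rm (2)} If $d(x) = 1$, then $\partial_y(\langle h \rangle - \langle 1 \rangle) \equiv \mathrm{ord}_y(h) \pmod 2$ for all $h \in \kappa(x)^{\times}$.
\end{lemma}
\begin{proof}
Put $\mathcal O = \mathcal O_{X,y}$. In (1), this is a discrete valuation ring; let $\pi$ be a uniformizer and $u$ a unit. The boundary of $\langle u \rangle$ is zero. The boundary of $\langle \pi u \rangle$ is the module $\mathcal O/\pi$ with the form $\langle \bar u \rangle$. This proves (1), and also (2) when $\dim X = 1$.

Now let $\dim X = 2$ and $d(x) = 1$. The Euler characteristic of lengths, taken modulo $2$, vanishes on metabolic complexes supported at $y$. It takes the value $1$ on the push-forward of a rank one form over $\kappa(y)$. So it gives the isomorphism of the target of $\partial_y$ with $\Z/2$.

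The ring $\mathcal O$ is factorial, so $x$ is defined by a prime element $\pi \in \mathcal O$. Put $B = \mathcal O/\pi$. The dual of $B$ is $\mathrm{Ext}^1_{\mathcal O}(B,\mathcal O) \simeq B$, placed in degree one. Since $2B = 0$, multiplication by a nonzero $b \in B$ defines a form on a suitable shift of $B$ that is both symmetric and skew-symmetric. At $x$, this form is $\langle cb \rangle$, where $c \in \kappa(x)^{\times}$ does not depend on $b$. Its cone is a shift of $B/bB$, which has length $\mathrm{ord}_y(b)$.

Every element of $\kappa(x)^{\times}$ is equal, modulo squares, to $cb$ for some such $b$. Therefore $\partial_y\langle h \rangle \equiv \mathrm{ord}_y(h/c) \pmod 2$ for all $h$, and (2) follows.
\end{proof}

\begin{prop}\label{P:two}
For every $m$, the complex $C_m(X,Z)$ has finite cohomology.
\end{prop}
\begin{proof}
We may assume that $m$ is even. By Kato's theorem \cite{Ka82}, for a field $F$ of characteristic $2$ we have $I^jF/I^{j+1}F \simeq K^M_j(F)/2$, and $I^jF = 0$ if $2^j > [F:F^2]$. Here $[\kappa(x):\kappa(x)^2] = 2^{d(x)}$.

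By Lemma \ref{L:bound}, the subgroups $I^{i+d(x)}\kappa(x)$ form a subcomplex for each integer $i$. This subcomplex is zero for $i \geqslant 1$ and is the whole complex for $i \leqslant -2$. By the same lemma, the successive quotients are the complexes of Milnor $K$-theory
$$
M_i(Z) \colon \ \bigoplus_{d(x)=2} K^M_{i+2}(\kappa(x))/2 \longrightarrow \bigoplus_{d(x)=1} K^M_{i+1}(\kappa(x))/2 \longrightarrow \bigoplus_{d(x)=0} K^M_{i}(\kappa(x))/2,
$$
with their usual residue maps, for $i = -2,-1,0$.

We show that $M_i(Y)$ has finite cohomology for every separated scheme $Y$ of finite type over $\F_2$ of dimension $\leqslant 2$. For a closed subset $Y' \subset Y$, there is an exact sequence
$$
0 \to M_i(Y') \to M_i(Y) \to M_i(Y \setminus Y') \to 0.
$$
By induction on the dimension and resolution of singularities for surfaces, we may therefore assume that $Y$ is smooth, projective and connected. Put $r = i + \dim Y$; there is nothing to prove if $r < 0$.

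By the theorem of Bloch--Gabber--Kato \cite{BK} and the Gersten resolution of Gros--Suwa \cite{GS}, the complex $M_i(Y)$ computes the Zariski cohomology of the sheaf $\nu(r)$ of logarithmic differential $r$-forms. In degrees $0$ and $1$, this cohomology embeds into the \'etale cohomology of $\nu(r)$, which is finite because $Y$ is smooth and projective over a finite field \cite{Milne}. In degree $2$, it can be nonzero only if $r = \dim Y = 2$. It is then equal to $\CH_0(Y)/2$, which is finite by $(\mathrm{F}2)$.
\end{proof}

\vskip2mm

\noindent {\bf 3. Proof of Theorem \ref{T:reg}.} We may assume that $X$ is connected. The groups $L_n(X,Z)$ are finite by Proposition \ref{P:two}. The groups $L_n(X \setminus Z)$ are finitely generated by $(\mathrm{L}1)$ and Theorem \ref{T:half}. The sequence $(\mathrm{L}2)$ now gives the result. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:main}.} If $2 \in R^{\times}$, this is the case $n = 0$ of Theorem \ref{T:sing}. If $R$ is regular, then $W(R)$ embeds into $L_0(R)$ by $(\mathrm{L}5)$, and Theorem \ref{T:reg} applies. \hfill $\Box$

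\section{Proof of Theorem \ref{T:Hermite} and the limits of the results}\label{S:Appl}

\noindent {\bf 1. Proof of Theorem \ref{T:Hermite}.} Let $X = \Spec R$, let $K$ be the fraction field of $R$, and let $Z$ be the fiber of $X$ over $2$.

We first show that $W(R) \to W(K)$ has finite kernel. By $(\mathrm{L}5)$, it is enough to consider the kernel of $L_0(X) \to L_0(K)$. This kernel is filtered by subquotients of $H^1(C_1(X,X))$ and $H^2(C_2(X,X))$. By $(\mathrm{L}4)$, we have $C_1(X,X) = 0$ and $C_2(X,X) = C_2(X,Z)$. So the kernel is finite by Proposition \ref{P:two}.

By Theorem \ref{T:main}, the image $G$ of $W(R)$ in $W(K)$ is finitely generated. The kernel of the total signature on $G$ is a torsion group, by Pfister's local-global principle, and hence is finite. A finitely generated group of integer-valued functions is detected by its values at finitely many points. So there are finitely many orderings of $K$ such that the corresponding signatures define a map $W(R) \to \Z^s$ with finite kernel. The signatures of a space of rank $r$ lie between $-r$ and $r$. Hence the spaces of rank $r$ represent only finitely many Witt classes.

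The kernel of $GW(R) \to W(R)$ is the image of the hyperbolic map $H \colon K_0(R) \to GW(R)$. To prove (i), it remains to show that $H(F^1)$ is finite, where $F^1 \subset K_0(R)$ is the subgroup of elements of rank zero. Let $F^2$ be the kernel of $\det \colon F^1 \to \Pic(R)$. It is zero if $\dim R \leqslant 1$, and is a quotient of $\CH_0(X)$ if $\dim R = 2$. So it is finite by $(\mathrm{F}2)$.

For $a \in F^1$, we have $a + a^* \in F^2$ and $H(a) = H(a^*)$. Thus $2H(F^1) \subset H(F^2)$. Since $F^1$ is finitely generated, $H(F^1)$ is finite. This proves (i).

Roy's cancellation theorem \cite{Roy} states the following for a noetherian ring of dimension $d$ containing $1/2$: if $E$ has an orthogonal summand $H(P)$ with $P$ of rank $> d$, then $E \perp E'' \simeq E' \perp E''$ implies $E \simeq E'$. So the spaces considered in (ii) are determined by their classes in $GW(R)$, and (ii) follows from (i). \hfill $\Box$

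\vskip2mm

\noindent {\bf 2. Singularities at the prime 2.} The two hypotheses of Theorem \ref{T:main} cannot both be dropped, even for domains of characteristic zero.

\begin{prop}\label{P:example}
For $R = \Z[2\sqrt{-1}][t]$, the group $W(R)$ is not finitely generated.
\end{prop}
\begin{proof}
A metabolic space has trivial determinant line bundle, and every line bundle of order two carries a nondegenerate symmetric form. So the determinant defines a surjection $W(R) \to {}_2\Pic(R)$.

The normalization of $R$ is $R' = \Z[\sqrt{-1}][t]$, and the conductor is $2R'$. We have $R/2R' = \F_2[t]$ and $R'/2R' = \F_2[\epsilon][t]$, where $\epsilon^2 = 0$. The unit group of the latter ring is the infinite group $1 + \epsilon\F_2[t]$, of exponent two. By the conductor sequence, its quotient by the image of the finite group $R'^{\times}$ embeds into $\Pic(R)$. Hence ${}_2\Pic(R)$ is infinite.
\end{proof}

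\vskip2mm

\noindent {\bf 3. Dimension three.} We finally justify the assertion about threefolds made in the introduction; compare \cite{Ja1}. Let $X$ be a smooth projective threefold over a finite field of odd characteristic, and keep the notation of \S\ref{S:Reg}.1.

We have $C^5(X) = 0$. Moreover, $E^{0,4} = E^{1,4} = 0$ by Kato's conjecture, proved by Kerz and Saito \cite{KeS}. Hence $H^0(C^3(X)) = E^{0,3}$. The groups $E^{0,j}$ with $j \leqslant 2$ are finite, by (\ref{E:SS}) and $(\mathrm{F}1)$. So $W(X)$ is finitely generated if and only if $E^{0,3}$ is finite. On the other hand, (\ref{E:SS}) gives an exact sequence
$$
H^3(X,\mu_2) \longrightarrow E^{0,3} \longrightarrow \CH^2(X)/2 \longrightarrow H^4(X,\mu_2),
$$
whose outer terms are finite. Thus $W(X)$ is finitely generated if and only if $\CH^2(X)/2$ is finite. An extension of Theorem \ref{T:reg} to dimension three would therefore prove this finiteness for all such threefolds.

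\end{document}
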